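\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\sapp[2]{#1_{(#2)}}
\newcommand\tr[1]{\langle #1\rangle}
\newcommand\rep[2]{#1^{\times #2}}
\newcommand\la{\mathbf{a}}
\newcommand\lb{\mathbf{b}}
\newcommand\lp{\mathbf{p}}

\begin{document}

\title{On $B$-terms that never cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Combinatory logic, B combinator, $\rho$-property}

\begin{abstract}
Ikebuchi and Nakano proved that the sequence $X,\ X\,X,\ X\,X\,X,\dots$
never repeats up to $\beta\eta$-equality when $X=(B^kB)^{(k+2)n}$, where $B$
is the composition combinator, $k\ge0$ and $n\ge1$.
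We give a direct proof of their theorem.
One short induction shows that repeated application to $X$ rotates a list of
trees and enlarges each tree that passes from the front to the back.
This exhibits infinitely many normal forms of the sequence explicitly.
We also shorten the completeness proof for their axiomatization of
$B$-terms, and give a second infinite family of $B$-terms that never cycle.
\end{abstract}

\maketitle

\section*{Introduction}

The combinator $B=\lambda fgx.\,f\,(g\,x)$ composes two functions.
Accordingly, one writes $f\circ g$ for $B\,f\,g$, and $e^n$ for the
composition of $n$ copies of $e$, so that $e^n\,x=e\,(\dots(e\,x))$.
A \emph{$B$-term} is a term obtained from $B$ by application only.
Any term $X$ generates a sequence
\[
  \sapp X1=X,\qquad \sapp X{i+1}=\sapp Xi\,X,
\]
and $X$ is said to have the \emph{$\rho$-property} if two members of this
sequence are $\beta\eta$-equal. The combinator $B$ has it, since
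$\sapp B6=\sapp B{10}$~\cite{IN20}.

The term $X=B^2$ behaves differently. Here one finds
\begin{align*}
 \sapp X2&=\lambda x_1\dots x_6.\ (x_1\,x_2\,x_3)\ (x_4\,x_5\,x_6),\\
 \sapp X8&=\lambda x_1\dots x_{10}.\
   \bigl(x_1\,(x_2\,x_3\,x_4)\,x_5\bigr)\
   \bigl(x_6\,(x_7\,x_8\,x_9)\,x_{10}\bigr).
\end{align*}
Each of the two bodies consists of two pieces of the same shape. We shall see
that this pattern keeps returning with larger pieces, which rules out a cycle.

Ikebuchi and Nakano~\cite{IN18,IN20} proved that none of the terms
\[
  (B^kB)^{(k+2)n}\qquad(k\ge0,\ n\ge1)
\]
has the $\rho$-property. Their proof, the only one we know of, is indirect.
It confines the sequence to a tree language, derives recurrences for three
parameters of a tree, and refutes bounded size by an infinite descent.

Our main contribution is a direct proof of this theorem for all $k$ and $n$
(Section~\ref{sec:main}). We show that the pattern above occurs for every term
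of the family, with $k+2$ pieces in place of two. The proof needs only the
notation and equation~\eqref{eq:power} of Section~\ref{sec:prelim}.
Independently of it, Section~\ref{sec:equiv} gives a short proof of the other
principal result of~\cite{IN20}, the equational axiomatization of $B$-terms
with its canonical representation. Section~\ref{sec:further} treats a second
family, of which two members were known. The only result that we use without
proof is the Church--Rosser theorem, in the following form: two
$\beta\eta$-equal $\beta\eta$-normal forms coincide up to the names of bound
variables~\cite{Bar84}.

\section{The $\rho$-property and trees}\label{sec:prelim}

Between $\lambda$-terms, $=$ denotes $\beta\eta$-equality.
If $X$ has the $\rho$-property, then the sequence $\sapp Xi$ is eventually
periodic. To disprove the property, it is therefore enough to find infinitely
many normal forms among the $\sapp Xi$. The guiding problem of the subject is
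the following.

\begin{conj}[Nakano; see {\cite[Conjecture~1.1]{IN20}}]\label{cnj}
The $B$-terms with the $\rho$-property are exactly those equal to $B^kB$ for
some $k\ge0$.
\end{conj}

The term $B^kB$ and its powers insert one pair of parentheses: for $k\ge0$
and $m\ge1$,
\begin{equation}\label{eq:power}
 (B^kB)^m\ x_0\dots x_k\ y_0\dots y_m \;=\; x_0\dots x_k\ (y_0\dots y_m).
\end{equation}
For $m=1$ this follows by induction on $k$ from
$B^{k+1}B\,x_0\,x_1=B^kB\,(x_0\,x_1)$. For general $m$, use the case $m=1$
once for each factor.

As in~\cite{IN20}, we describe normal forms by their shapes.
A \emph{tree} is either the leaf $\star$ or a pair $\tr{s,t}$ of trees, read
as the application of $s$ to $t$. Longer brackets associate to the left:
$\tr{t_1,t_2,\dots,t_r}=\tr{\dots\tr{t_1,t_2},\dots,t_r}$.
Bold letters denote lists of trees, a comma concatenates lists, and
$\rep{\la}{r}$ is $\la$ repeated $r$ times. By left associativity, a bracket in
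first position can be dropped:
\[
  \tr{\tr{\la},\lb}=\tr{\la,\lb}.
\]

For a tree $t$ with $l$ leaves, let $[t]$ be the term
$\lambda x_1\dots x_l.\,M$, where $M$ is $t$ with its leaves named
$x_1,\dots,x_l$ from left to right. For instance,
$[\tr{\star,\tr{\star,\star}}]=B$, and $[\tr{\star,\dots,\star}]$
$\eta$-reduces to $I=\lambda x.\,x$.
If $t\ne\star$, then $[\tr{s,t}]$ is a $\beta\eta$-normal form.

When a closed term $X$ has been fixed, we write
\[
  s\to t \quad\text{if}\quad [s]\,X=[t],
\]
and $s\Rightarrow t$ for a chain of one or more such steps. These are
relations between whole trees; we never apply them inside a subtree.

\section{Equivalence of $B$-terms}\label{sec:equiv}

This section is not needed for Section~\ref{sec:main}.

\subsection{Equational axiomatization}
Recall that $x\circ y$ abbreviates $B\,x\,y$.

\begin{thm}[{\cite[Theorem~2.1]{IN20}}]\label{thm:axioms}
The following equations are sound and complete for $\beta\eta$-equality of
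$B$-terms:
\begin{align}
 (x\circ y)\,z&=x\,(y\,z), \tag{B1}\\
 B\,(x\circ y)&=(B\,x)\circ(B\,y), \tag{B2}\\
 B\circ(B\,x)&=(B\,(B\,x))\circ B. \tag{B3}
\end{align}
\end{thm}

The equations are sound: (B1) is the definition of $B$, both sides of (B2)
reduce to $\lambda uv.\,x\,(y\,(u\,v))$, and both sides of (B3) reduce to
$\lambda uvw.\,x\,(u\,(v\,w))$. Completeness is proved at the end of the next
subsection. We write $\approx$ for equality derivable from (B1)--(B3).
Composition is associative up to $\approx$, because
\[
 B\,(x\circ y)\,z\approx((B\,x)\circ(B\,y))\,z\approx B\,x\,(B\,y\,z).
\]

\subsection{Canonical representation}

\begin{defi}
Let $M_0$ be $B$ and let $M_{d+1}$ be $B\,M_d$, so that $M_d=B^dB$.
A \emph{polynomial} is a term $M_{d_1}\circ\dots\circ M_{d_l}$ with $l\ge1$.
It is \emph{decreasing} if $d_1\ge\dots\ge d_l$.
\end{defi}

\begin{lem}\label{lem:exist}
For every $B$-term $e$ there is a decreasing polynomial $P$ with $e\approx P$.
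\end{lem}

\begin{proof}
We work up to $\approx$. If $Q$ is a polynomial, then so is $M_0\,Q$, by (B2),
and so is $M_{d+1}\,Q$, which is $M_d\circ Q$. By (B1),
\[
 (M_{d_1}\circ\dots\circ M_{d_l})\,Q\approx M_{d_1}(\dots(M_{d_l}\,Q)).
\]
Hence polynomials are closed under application. They include $B$, so they
include every $B$-term.

For $p<q$, take $x=M_{q-p-1}$ in (B3), apply $B$ to both sides $p$ times, and
distribute by (B2). The result is $M_p\circ M_q\approx M_{q+1}\circ M_p$.
Replacing an increasing adjacent pair in this way lowers
$(d_l,\dots,d_1)\in\mathbb N^l$ lexicographically, so finitely many
replacements lead to a decreasing polynomial.
\end{proof}

\begin{thm}[{\cite[Theorem~2.10]{IN20}}]\label{thm:canonical}
Each $B$-term is $\beta\eta$-equal to exactly one decreasing polynomial.
\end{thm}

\begin{proof}
Existence follows from Lemma~\ref{lem:exist} and soundness. For uniqueness, it
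suffices to recover a decreasing polynomial
$P=M_{d_1}\circ\dots\circ M_{d_l}$ from the normal form of
$P\,f\,x_0\dots x_N$, for distinct variables and any $N\ge d_1+l$.

By~\eqref{eq:power}, this normal form is $f$ applied to the list obtained from
$x_0,\dots,x_N$ as follows: for $i=1,\dots,l$ in turn, join the entries in
positions $d_i$ and $d_i+1$ (counted from $0$) into one application.
A join at position $d$ preserves the leftmost variable of each entry in a
position $\le d$. As $P$ is decreasing, the $i$-th join thus creates an
application whose leftmost variable is $x_{d_i}$. So the number of factors
$M_d$ in $P$ is the number of applications in the normal form whose leftmost
variable is $x_d$. These numbers determine $P$.
\end{proof}

\begin{proof}[Proof of completeness in Theorem~\ref{thm:axioms}]
Let $e_1=e_2$ be $B$-terms. Lemma~\ref{lem:exist} gives decreasing polynomials
$P_1\approx e_1$ and $P_2\approx e_2$. By soundness and
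Theorem~\ref{thm:canonical} they are the same polynomial, so $e_1\approx e_2$.
\end{proof}

\medskip\noindent\textbf{Comparison with earlier normal forms.}
Polynomials are due to Statman~\cite{Sta11}, and an equivalent normal form
goes back to Curry~\cite{Cur30}. The plan of this section and the exchange
equation are those of~\cite{IN20}. The saving is mostly in uniqueness, where
one count replaces a recursive labeling function and an induction with four
cases \cite[Lemma~2.8]{IN20}. The count itself is the standard way to read off
the normal form of a positive element of Thompson's group $F$; see
\cite{CFP96} and \cite[Section~2.4]{Bel04}. The connection with $F$ is already
pointed out in~\cite{IN20}.

\section{$B$-terms without the $\rho$-property}\label{sec:main}

Fix $k\ge0$ and $n\ge1$, and put $m=(k+2)n$ and $X=(B^kB)^m$.
In this section, $\la$ stands for an arbitrary list of $k+1$ trees and $\lb$
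for an arbitrary list of $m$ trees. Equation~\eqref{eq:power} gives two rules:
\begin{align}
 \tr{\star,\la}&\to\tr{\la,\tr{\rep{\star}{(m+1)}}}, \label{eq:short}\\
 \tr{\star,\la,\lb}&\to\tr{\la,\tr{\lb,\star}}. \label{eq:long}
\end{align}
Indeed, if the leaves of $\la,\lb$ are named $\vec v$ in order, then
\[
 (\lambda x\vec v.\ x\,\la\,\lb)\,X
 =\lambda\vec v z.\ X\,\la\,\lb\,z
 =\lambda\vec v z.\ \la\,(\lb\,z),
\]
which is~\eqref{eq:long}. The same computation with $m+1$ fresh variables in
place of $\lb,z$ gives~\eqref{eq:short}.

\begin{defi}
The trees $A_j$ and the lists $\lp_j$ of length $k+2$ are given by
\[
 A_0=\star,\qquad
 \lp_j=(\star,\rep{A_j}{(k+1)}),\qquad
 A_{j+1}=\tr{\rep{\lp_j}{n},\star}.
\]
\end{defi}

The next lemma says that a leading $A_j$ or $\lp_j$ moves to the back, and that
its index goes up by one on the way.

\begin{lem}\label{lem:rotate}
For all $j\ge0$ and all $\la$ and $\lb$,
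\[
 \mathrm{(a}_j)\quad \tr{A_j,\la}\Rightarrow\tr{\la,A_{j+1}},
 \qquad\qquad
 \mathrm{(b}_j)\quad \tr{\lp_j,\lb}\Rightarrow\tr{\lb,\lp_{j+1}}.
\]
\end{lem}

\begin{proof}
Since $A_1=\tr{\rep{\star}{(m+1)}}$, statement $\mathrm{(a}_0)$ is
rule~\eqref{eq:short}.

Assume $\mathrm{(a}_j)$. Rule~\eqref{eq:long}, followed by $k+1$ uses of
$\mathrm{(a}_j)$ on a list of $k+2$ trees, gives $\mathrm{(b}_j)$:
\[
 \tr{\lp_j,\lb}
 \;\to\;\tr{\rep{A_j}{(k+1)},\tr{\lb,\star}}
 \;\Rightarrow\;\tr{\tr{\lb,\star},\rep{A_{j+1}}{(k+1)}}
 \;=\;\tr{\lb,\lp_{j+1}}.
\]

Assume $\mathrm{(b}_j)$. The list $(\rep{\lp_j}{n},\star,\la)$ consists of
$n+1$ blocks of length $k+2$, so exactly $m$ trees follow the first block.
Thus $n$ uses of $\mathrm{(b}_j)$, followed by rule~\eqref{eq:long}, give
$\mathrm{(a}_{j+1})$:
\[
 \tr{A_{j+1},\la}
 \;=\;\tr{\rep{\lp_j}{n},\star,\la}
 \;\Rightarrow\;\tr{\star,\la,\rep{\lp_{j+1}}{n}}
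 \;\to\;\tr{\la,A_{j+2}}. \qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem~3.11]{IN20}}]\label{thm:main}
No term $X=(B^kB)^{(k+2)n}$ with $k\ge0$ and $n\ge1$ has the $\rho$-property.
\end{thm}

\begin{proof}
Let $T_j=\tr{\rep{A_j}{(k+2)}}$. Using $\mathrm{(a}_j)$ $k+2$ times, we get
$T_j\Rightarrow T_{j+1}$. Since $[T_0]=I$ and $I\,X=\sapp X1$, each of
$[T_1],[T_2],\dots$ equals some $\sapp Xi$. These terms are
$\beta\eta$-normal forms of strictly increasing size, so the sequence
$\sapp Xi$ is not eventually periodic.
\end{proof}

\begin{rem}
The proof also locates these normal forms. The chain constructed for
$\mathrm{(a}_j)$ has $c_j$ steps, where $c_0=1$ and
$c_{j+1}=n(1+(k+1)c_j)+1$. Hence, for $j\ge1$,
\[
 [T_j]=\sapp Xi\quad\text{with}\quad i=(k+2)(c_0+\dots+c_{j-1}).
\]
\end{rem}

\begin{exa}
For $X=B^2$ we have $k=0$ and $n=1$, so $A_{j+1}=\tr{\star,A_j,\star}$ and
$c_j=2j+1$. Therefore $\sapp X{2j^2}=[\tr{A_j,A_j}]$. The cases $j=1$ and
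$j=2$ are the two terms displayed in the introduction.
\end{exa}

\medskip\noindent\textbf{Comparison with the proof of Ikebuchi and Nakano.}
Rules~\eqref{eq:short} and~\eqref{eq:long} are the two computations in the
proof of \cite[Lemma~3.9]{IN20}, and the pattern of $A_j$, with a leaf in every
$(k+2)$-th place, comes from the tree grammar used there. In~\cite{IN20} these
computations show that a tree language is invariant, which bounds the number
of arguments of the head variable. Growth is then a separate matter. It is
obtained from recurrences for the number of leaves, the number of arguments and
the first argument \cite[Lemma~3.7]{IN20}, by way of a descent argument
\cite[Theorem~3.8]{IN20}.

The new step here is Lemma~\ref{lem:rotate}. It yields growth directly from the
two rules, so the invariant, the bound, the recurrences and the descent all
disappear. We do not even need to know that every $B$-term has a tree as its
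normal form. Explicit iterates were found in~\cite{IN20} for $B^2$ only, by a
double induction on polynomials. The rotation was suggested to us by
Lindstrom's method of traversing a tree by cyclically permuting
pointers~\cite{Lin73}.

\section{A further family}\label{sec:further}

Following an explicit chain of trees works for some other terms as well.
For $d\ge1$, let
\[
 Z_d=(B^{d-1}B)^{d+1}\circ\dots\circ(B^1B)^{d+1}\circ(B^0B)^{d+1}.
\]
The terms $Z_1=B^2$ and $Z_2=(B\,B)^3\circ B^3$ are treated in~\cite{IN20},
and the trees below generalize those used there for $Z_2$.

\begin{thm}\label{thm:further}
No term $Z_d$ with $d\ge1$ has the $\rho$-property.
\end{thm}

\begin{proof}
Let $X=Z_d$ and $g(t)=\tr{\star,t,\rep{\star}{d}}$. By~\eqref{eq:power}, the
factors of $X$ act on $X\,f\,x_0\,x_1\dots$ by grouping $d+2$ consecutive
arguments, starting at positions $d-1,\dots,1,0$ in turn. Hence
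$X=[\tr{\star,g^d(\star)}]$, where the first leaf is $f$ and the leaf to which
$g^d$ is applied is $x_d$. Substituting $X$ for the head variable, we obtain
\[
 \tr{\star,t}\to\tr{t,g^d(\star)},\qquad
 \tr{g(s),t}=\tr{\star,s,\rep{\star}{d},t}\to\tr{s,g^d(t)}
\]
for all trees $s$ and $t$. One use of the first rule and $q$ uses of the second
give $\tr{\star,g^q(\star)}\Rightarrow\tr{\star,g^{d(q+1)}(\star)}$.
Since $d(q+1)>q$, starting from $q=d$ produces infinitely many normal forms
among the $\sapp Xi$.
\end{proof}

\section{Concluding remark}

Table~\ref{tbl} lists the terms for which we have disproved the
$\rho$-property, in each case by exhibiting infinitely many iterates.

\begin{table}[ht]
\caption{$B$-terms shown here to lack the $\rho$-property}\label{tbl}
\begin{tabular}{@{}lll@{}}
\toprule
term & here & in \cite{IN20}\\
\midrule
$(B^kB)^{(k+2)n}$ & $k\ge0$, $n\ge1$ & $k\ge0$, $n\ge1$\\
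$(B^{d-1}B)^{d+1}\circ\dots\circ(B^0B)^{d+1}$ & $d\ge1$ & $d=1,2$\\
\bottomrule
\end{tabular}
\end{table}

Our argument bypasses the general criterion \cite[Theorem~3.8]{IN20} and does
not reprove it. That criterion also applies to
$(B^2B)^2\circ(B\,B)^2\circ B^2$, which we have not considered.
Neither direction of Conjecture~\ref{cnj} is settled here. For $(B^kB)^m$,
the hypothesis that $k+2$ divides $m$ is what lets us cut a list into whole
blocks in Lemma~\ref{lem:rotate}. The terms $B^3$ and $(B\,B)^2$ are the first
for which $m\ge2$ and this hypothesis fails.

\end{document}
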